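\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ang}{\operatorname{ang}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\T}{\mathrm{TC}}
\newcommand{\VA}{\mathrm{VarAng}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}
\title[Polynomial Convexity of Arcs of Finite Total Curvature]
{Degree-Bounded Polynomial Convexity of Arcs of Finite Total Curvature}
\author{Claude}
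\date{Autonomous unpublished manuscript}

\begin{abstract}
Slapar proved that a $\cC^2$ Jordan arc $K\subset\C$ is $d$-polynomially convex when its total absolute curvature $\T(K)$ is at most $\frac{d-1}{d}\pi$. We reach the same conclusion, without smoothness, under weaker separate bounds on the positive and negative parts of the curvature. We then treat arbitrarily large total curvature. An arc with chord-arc constant $M$ is $d$-polynomially convex whenever $\T(K)\le c(M)\log d$, and the order $\log d$ is optimal for every $M>1$. An arc of finite total curvature is finitely polynomially convex exactly when it has no cusps. This covers all $\cC^2$ arcs and answers two questions of Slapar. We also extend his theorem on circular arcs to convex arcs.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Given a compact set $K\subset\C$ and an integer $d\ge1$, write
\[\cP_d(K)=\{z\in\C;\ |P(z)|\le\|P\|_K\text{ for every polynomial $P$ of degree at most $d$}\}.\]
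Following Slapar \cite{S1}, we call $K$ \textit{$d$-polynomially convex} when $\cP_d(K)=K$, and \textit{finitely polynomially convex} when this happens for some $d$. In operator theory, $\cP_d(K)$ is known as the polynomial numerical hull of degree $d$ of a normal operator with spectrum $K$; see \cite{BG}.

Every Jordan arc in $\C$ is polynomially convex, but a rectifiable arc need not be finitely polynomially convex \cite{S1}. The main theorem of \cite{S2} states that a $\cC^2$ Jordan arc is $d$-polynomially convex if its total absolute curvature satisfies
\begin{equation}\label{E0}
\T(K)\le\frac{d-1}{d}\pi.
\end{equation}
The constant cannot be increased \cite[Theorem~1.3]{S2}, and the criterion gives no information once $\T(K)\ge\pi$. Slapar asked whether all smooth arcs are finitely polynomially convex \cite[Question~18]{S1}, and he left this open in \cite{S2} even for $\T(K)=\pi$.

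We work with arcs of \textit{finite total curvature}. These have an arc-length parametrization $\gamma:[a,b]\to K$ with $\gamma'=e^{i\theta}$ almost everywhere, where $\theta$ has bounded variation and all its jumps lie in $[-\pi,\pi]$. We take $\theta$ right-continuous on $[a,b)$ and left-continuous at $b$. A jump of size $\pi$ is a \textit{cusp}. The positive and negative variations of $\theta$ are denoted by $\T_+(K)$ and $\T_-(K)$, and their sum is $\T(K)$.

We have two main results. The first weakens the hypothesis \eqref{E0}.

\begin{theorem}\label{T1}
Let $K\subset\C$ be a Jordan arc of finite total curvature. Suppose that
\[\T_+(K)\le\frac{p}{p+q}\pi,\qquad \T_-(K)\le\frac{q}{p+q}\pi\]
for some positive integers $p,q$ with $p+q\le d$. Then $K$ is $d$-polynomially convex.
\end{theorem}

If $d\ge2$ and \eqref{E0} holds, the theorem applies with $p=\max\{1,\lceil d\,\T_+(K)/\pi\rceil\}$ and $q=d-p$. It therefore contains Slapar's theorem, and for every $d\ge2$ it also applies to some arcs with $\T(K)=\pi$.

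The second result allows arbitrarily large total curvature. Recall that $K$ is \textit{$M$-chord-arc} if $|s-t|\le M|\gamma(s)-\gamma(t)|$ for all $s,t\in[a,b]$.

\begin{theorem}\label{T2}
For every $M\ge1$ there is a constant $c=c(M)>0$ with the following property. If $d\ge1$ and $K\subset\C$ is an $M$-chord-arc Jordan arc with
\[\T(K)\le c\log d,\]
then $K$ is $d$-polynomially convex.
\end{theorem}

A chord-arc condition is necessary: we show in Lemma~\ref{Lnec} that a $d$-polynomially convex arc is $M$-chord-arc with $M$ depending only on $d$ and $\T(K)$. This leads to a characterization, which answers both of Slapar's questions.

\begin{corollary}\label{C}
A Jordan arc $K\subset\C$ of finite total curvature is finitely polynomially convex if and only if it has no cusps. In particular, every $\cC^2$-smooth Jordan arc is finitely polynomially convex.
\end{corollary}

The next theorem limits how far the two criteria can be improved.

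\begin{theorem}\label{T3}
Let $d\ge2$.
\begin{itemize}
\item[(i)] If $\frac{d-2}{d-1}\pi<\tau_+<\pi$ and $\frac{\pi}{d}<\tau_-<\pi$, then some polygonal Jordan arc with $\T_\pm(K)=\tau_\pm$ is not $d$-polynomially convex.
\item[(ii)] If $M>1$ and $\tau>\pi\left(1+\frac12+\cdots+\frac1d\right)$, then some real-analytic $M$-chord-arc Jordan arc with $\T(K)=\tau$ is not $d$-polynomially convex.
\end{itemize}
\end{theorem}

By (ii), the order $\log d$ in Theorem~\ref{T2} is optimal for every $M>1$. We do not determine the best constant $c(M)$. The examples in \cite[Section~4]{S2} have $\T_-(K)=0$. Together with (i) and reflection, they show that for $d=2,3$ Theorem~\ref{T1} gives all pairs of upper bounds on $\T_+$ and $\T_-$ that force $d$-polynomial convexity. They also show that, for any $d\ge2$, neither entry of the pair $(\frac{d-1}{d}\pi,\frac1d\pi)$ can be increased. For large $d$ there are further admissible pairs, since an arc with $\T_\pm(K)\le\tau<\pi$ satisfies the chord-arc condition of Theorem~\ref{T2} with $M=1/\cos(\tau/2)$.

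Our last result concerns convex arcs. A Jordan arc $K$ with endpoints $A,B$ is \textit{convex} if it meets the segment $[A,B]$ only at $A$ and $B$, and $K\cup[A,B]$ bounds a convex domain.

\begin{theorem}\label{T4}
Let $d\ge2$, and let $K$ be a convex arc with endpoints $A,B$. If $\angle AzB\ge\pi/d$ for every $z\in K\setminus\{A,B\}$, then $K$ is $d$-polynomially convex.
\end{theorem}

On the circular arc $\{e^{it};\,|t|\le\alpha\}$ this angle equals $\pi-\alpha$, so we recover the sufficiency part of \cite[Theorem~1.4]{S2}. By \cite[Proposition~16]{S1}, the angle $\pi/d$ cannot be lowered.

\section{Preliminaries}

\subsection{Hulls and growth of polynomials}

We use representing measures to study points of the hull, and polynomials with positive real part to study points outside it.

\begin{lemma}\label{Lhull}
Let $K\subset\C$ be compact and let $w\notin K$.
\begin{itemize}
\item[(i)] If $w\in\cP_d(K)$, there is a finitely supported probability measure $\mu$ on $K$ such that $P(w)=\int P\,d\mu$ whenever $\deg P\le d$. Its support has more than $d$ points.
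\item[(ii)] If $w\notin\cP_d(K)$, there is a polynomial $P$ with $\deg P\le d$, $P(w)=0$ and $\Real P>0$ on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Lemma~2.1]{S2}, $w\in\cP_d(K)$ exactly when $(w,\ldots,w^d)$ is a convex combination of points $(z,\ldots,z^d)$ with $z\in K$. This gives $\mu$. If the support had at most $d$ points, the monic polynomial with these simple zeros would vanish at $w$, which is impossible. For (ii), take $P=1-Q/Q(w)$, where $\deg Q\le d$ and $|Q(w)|>\|Q\|_K$.
\end{proof}

The next estimate is a standard form of the Bernstein--Walsh inequality.

\begin{lemma}\label{LBW}
Let $E\subset\C$ be a continuum of diameter at least $\rho>0$, and let $z_0\in E$. If $\deg P\le n$, then
\[|P(z)|\le\left(2+4|z-z_0|/\rho\right)^n\|P\|_E,\qquad z\in\C.\]
\end{lemma}

\begin{proof}
By the maximum principle we may assume that $z$ lies in the unbounded component of $\C\setminus E$. Let $\psi(u)=cu+O(1)$ map $\{|u|>1\}$ conformally onto this component, where $c=\operatorname{cap}E\ge\rho/4$. Koebe's growth theorem for $\zeta\mapsto c/(\psi(1/\zeta)-z_0)$ gives $|\psi(u)-z_0|\ge c(|u|-2)$. The maximum principle gives $|P(\psi(u))|\le|u|^n\|P\|_E$, and the lemma follows.
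\end{proof}

\subsection{Twisted variation of angle}

Let $\ang(u,v)\in[0,\pi]$ be the angle between nonzero complex numbers $u$ and $v$. In this subsection $\gamma$ is a unit-speed curve of finite total curvature, not necessarily injective, and $\gamma'$ means $e^{i\theta}$ at every point.

\begin{definition}
Let $f$ be a complex function on an interval, or a finite sequence, and let $\omega\in\R$. The \emph{twisted variation of angle} of $f$ is
\[\VA_\omega(f)=\sup\Bigl\{\sum_{j=1}^{N-1}\ang\bigl(f(t_j),f(t_{j+1})\bigr)+\ang\bigl(f(t_N),e^{i\omega}f(t_1)\bigr)\Bigr\},\]
where $N\ge1$ and $t_1<\cdots<t_N$ range over points at which $f\ne0$. The last summand is the \emph{closing term}. Omitting it gives the variation of angle $\VA(f)$ of \cite{S2}. Both quantities are $0$ if $f\equiv0$.
\end{definition}

By the triangle inequality, adding a point $t_j$ never decreases the sum. Moreover,
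\begin{equation}\label{E1}
\VA_{\omega+\sigma}(fg)\le\VA_\omega(f)+\VA_\sigma(g),
\end{equation}
and $\VA_\omega(f)\ge\ang(1,e^{i\omega})$ if $f\not\equiv0$. If $\T_\pm(\gamma)\le\tau_\pm$, then
\begin{equation}\label{E2}
\VA_{\tau_+-\tau_-}(\gamma')\le\tau_++\tau_-.
\end{equation}
Indeed, we may take $t_1=a$ and $t_N=b$. Since $\theta(b)-\theta(a)=\T_+(\gamma)-\T_-(\gamma)$, the closing term is at most $\tau_++\tau_--\T(\gamma)$. The other terms add up to at most $\T(\gamma)$.

If $u$, $v$ and $u+v$ are nonzero, then
\begin{equation}\label{E3}
\ang(u,v)=\ang(u,u+v)+\ang(u+v,v).
\end{equation}
Hence \emph{merging}, that is, replacing two neighbouring terms of a sequence by their sum, does not increase $\VA_\omega$. Apply this to Riemann sums and pass to the limit. For $f$ of bounded variation and $t_0\le\cdots\le t_N$, we obtain
\begin{equation}\label{E4}
\VA_\omega\Bigl(\int_{t_0}^{t_1}f\,dt,\ldots,\int_{t_{N-1}}^{t_N}f\,dt\Bigr)\le\VA_\omega(f).
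\end{equation}
The inequalities \eqref{E1} and \eqref{E4} also hold for $\VA$.

Now let $x_1,\ldots,x_N$, $N\ge2$, be nonzero points with nonzero edges $e_j=x_{j+1}-x_j$. By \eqref{E3}, $\ang(x_j,x_{j+1})=\ang(x_j,e_j)-\ang(x_{j+1},e_j)$. We sum these identities and use
\begin{equation}\label{E5}
\ang(x_{j+1},e_{j+1})\le\ang(x_{j+1},e_j)+\ang(e_j,e_{j+1}),\qquad 1\le j\le N-2.
\end{equation}
The result is
\begin{equation}\label{E6}
\VA(x)\le\VA(e_1,\ldots,e_{N-1})+\ang(x_1,e_1)-\ang(x_N,e_{N-1}).
\end{equation}
This is the polygonal form of the Rolle inequality of Khovanskii and Yakovenko \cite[Theorem~4]{KY}; see also Voorhoeve \cite{V}. With \eqref{E4} it gives
\begin{equation}\label{E7}
\VA(\gamma)\le\T(\gamma)+\pi,
\end{equation}
even if $\gamma$ passes through the origin. The next two lemmas are twisted counterparts of \cite[Lemmas~2.5 and~2.7]{S2}.

\begin{lemma}\label{Lclosed}
Let $x_1,\ldots,x_N$ be nonzero, put $x_0=x_{N+1}=0$, and let $e_j=x_{j+1}-x_j$. Then
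\[\VA_{\omega-\pi}(x_1,\ldots,x_N)+\pi\le\VA_\omega(e_0,\ldots,e_N).\]
\end{lemma}

\begin{proof}
We may assume that consecutive points are different. Since $e_0=x_1$ and $e_N=-x_N$, the two closing terms agree. This settles the case $N=1$. For $N\ge2$, use \eqref{E6} together with $\ang(x_1,e_1)=\ang(e_0,e_1)$ and $\ang(x_N,e_{N-1})=\pi-\ang(e_{N-1},e_N)$.
\end{proof}

\begin{lemma}\label{Lstrict}
Let $x_1,\ldots,x_N$ be distinct nonzero points with edges $e=(e_1,\ldots,e_{N-1})$. If $|\sigma|<\pi$ and $\VA_\sigma(e)\le\pi$, then $\VA_{\sigma+\pi}(x)<2\pi$.
\end{lemma}

\begin{proof}
Suppose that $\VA_{\sigma+\pi}(x)\ge2\pi$, and put $\eta=e^{i\sigma}$. If $\ang(x_j,x_{j+1})=0$, we delete $x_{j+1}$. This preserves $\VA_{\sigma+\pi}(x)$ and does not increase $\VA_\sigma(e)$. So we may assume that all these angles are positive. At least two points remain. Adding
\begin{equation}\label{E8}
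\ang(x_N,-\eta x_1)\le\ang(x_N,e_{N-1})+\ang(e_{N-1},\eta e_1)+\ang(\eta e_1,-\eta x_1)
\end{equation}
to \eqref{E6} gives $\VA_{\sigma+\pi}(x)\le\VA_\sigma(e)+\pi$. Hence $\VA_{\sigma+\pi}(x)=2\pi$, $\VA_\sigma(e)=\pi$, and equality holds in \eqref{E8} and in every instance of \eqref{E5}. Since $|\sigma|<\pi$, we have $N\ge3$.

Let $s_j$ be the sign of $\Imag(\overline{x}_je_j)=\Imag(\overline{x}_{j+1}e_j)$. It vanishes only if $\ang(x_j,x_{j+1})=\pi$. If this happened twice, all other terms of $\VA_{\sigma+\pi}(x)$ would vanish, forcing $N=3$ and $\eta=-1$. So at most one $s_j$ is zero.

When equality holds in a triangle inequality for angles, all the rotations involved can be taken in one common sense. In \eqref{E5}, this sense agrees with each of $s_j,s_{j+1}$ that is nonzero. In \eqref{E8}, it agrees with each of $s_{N-1},s_1$ that is nonzero. These relations link $s_1,\ldots,s_{N-1}$ in a cycle with at most one zero, so the sense is the same in all of them. Thus the rotations $e_1\to\cdots\to e_{N-1}\to\eta e_1$ have a common sense and total angle $\pi$. Hence $\eta=-1$, a contradiction.
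\end{proof}

\subsection{Vanishing moments}

The following lemma uses the successive primitives of \cite[Section~3]{S2}; compare \cite[Section~3.2]{KY}. The closing term is what produces the last summand in \eqref{E9}.

\begin{lemma}\label{Lmom}
Let $m\ge0$ and $t_1<\cdots<t_N$, and let $v_1,\ldots,v_N$ be nonzero numbers such that $\sum_jv_j\gamma(t_j)^k=0$ for $0\le k\le m$. Then, for all $\omega,\sigma\in\R$,
\begin{equation}\label{E9}
\VA_\omega(v)+m\VA_\sigma(\gamma')\ge(m+1)\pi+\ang\bigl((-1)^{m+1},e^{i(\omega+m\sigma)}\bigr).
\end{equation}
In particular, $\VA(v)+m\T(\gamma)\ge(m+1)\pi$.
\end{lemma}

\begin{proof}
For $0\le k\le m$ put
\[F_k(t)=\frac1{k!}\sum_{t_j\le t}v_j\bigl(\gamma(t)-\gamma(t_j)\bigr)^k,\qquad\omega_k=\omega+k\sigma-(k+1)\pi.\]
The hypothesis gives $N\ge2$ and $F_k(b)=0$. No $F_k$ vanishes identically on $(t_1,t_2)$, and $F_k(t)=\int_a^tF_{k-1}\gamma'\,ds$ for $k\ge1$.

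Apply Lemma~\ref{Lclosed} to any ordered selection of nonzero values of $F_k$. For $k=0$ the edges arise from $v$ by merging, so
\[\VA_{\omega_0}(F_0)+\pi\le\VA_\omega(v).\]
For $k\ge1$ the edges are consecutive integrals of $F_{k-1}\gamma'$, so \eqref{E4} and \eqref{E1} give
\[\VA_{\omega_k}(F_k)+\pi\le\VA_{\omega_{k-1}}(F_{k-1})+\VA_\sigma(\gamma').\]
Adding these inequalities and using $\VA_{\omega_m}(F_m)\ge\ang(1,e^{i\omega_m})$ proves \eqref{E9}. For the last assertion, choose $\omega$ so that the closing term of $v$ vanishes, and use \eqref{E2} with $\tau_\pm=\T_\pm(\gamma)$.
\end{proof}

Dually, a polynomial of controlled degree can compensate for a prescribed argument.

\begin{lemma}\label{Lpos}
Let $\T(\gamma)\le\pi-\beta$ with $\beta>0$, let $g:[a,b]\to\C$, and let $m\ge2\VA(g)/\beta$ be an integer. Then there is a polynomial $Q\not\equiv0$ of degree at most $m$ such that
\[\Real\bigl(g(t)Q(\gamma(t))\bigr)\ge\sin(\beta/8)\,\bigl|g(t)Q(\gamma(t))\bigr|,\qquad a\le t\le b.\]
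\end{lemma}

\begin{proof}
The unit sphere in the space of polynomials of degree at most $m$ is compact. It therefore suffices to satisfy the inequality on an arbitrary finite set $S$ on which $g\ne0$. Consider the vectors
\[e^{\pm i\beta/8}g(t)\bigl(1,\gamma(t),\ldots,\gamma(t)^m\bigr)\in\C^{m+1},\qquad t\in S.\]
If $0$ is not in their convex hull, separation gives $Q$ with $\Real(e^{\pm i\beta/8}gQ(\gamma))>0$ on $S$, and we are done.

Otherwise, Carath\'eodory's theorem gives data $t_j,v_j$ as in Lemma~\ref{Lmom}, with $N\le2m+3$ and $\ang(v_j,g(t_j))\le\beta/8$. Then
\[\pi+m\beta\le\VA(v)\le\VA(g)+(2m+2)\frac\beta4\le m\beta+\frac\beta2.\]
This is impossible because $\beta\le\pi$.
\end{proof}

\section{A signed curvature criterion}

The twist is chosen so that the last summand in \eqref{E9} equals $\pi$.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $n=p+q$ and $\sigma=(p-q)\pi/n$. Then $|\sigma|<\pi$, and $\VA_\sigma(\gamma')\le\pi$ by \eqref{E2}.

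Suppose that $\cP_d(K)\setminus K$ contains a point, which we move to the origin. Lemma~\ref{Lhull} gives points $z_j=\gamma(t_j)$, $t_1<\cdots<t_N$, and weights $\lambda_j>0$ with $\sum_j\lambda_jz_j^k=0$ for $1\le k\le n$. Apply Lemma~\ref{Lmom} with $v_j=\lambda_jz_j$, $m=n-1$ and $\omega=\sigma+\pi$. Since
\[e^{i(\omega+m\sigma)}=-e^{i(p-q)\pi}=-(-1)^n,\]
we obtain $\VA_{\sigma+\pi}(z)+(n-1)\pi\ge(n+1)\pi$, that is, $\VA_{\sigma+\pi}(z)\ge2\pi$.

By \eqref{E4}, the edges $e_j=z_{j+1}-z_j$ satisfy $\VA_\sigma(e)\le\pi$. This contradicts Lemma~\ref{Lstrict}.
\end{proof}

\section{A logarithmic curvature criterion}

We follow the scale on which $|z|^k\,d\mu$ is concentrated, where $\mu$ represents a point $0$ of the hull. Lemma~\ref{LX} shows that $K$ must turn by a definite amount near the scales visited while $k$ grows by a fixed factor. Lemma~\ref{LY} shows that the scale keeps moving outward, so that the same curvature is not counted too often.

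Let $K$ be an $M$-chord-arc Jordan arc of finite total curvature with $0\in\cP_d(K)\setminus K$. The letter $C$ denotes positive constants that depend only on $M$ and may change from line to line. Let $\kappa=|d\theta|$ be the curvature measure on $[a,b]$. Shift the parameter so that $|\gamma(0)|=\delta:=\dist(0,K)$. Then $|\gamma(t)-\gamma(0)|\le2|\gamma(t)|$, and hence
\begin{equation}\label{E10}
\frac{|t|}{2M}\le|\gamma(t)|\le\delta+|t|.
\end{equation}
Let $\mu$ be the measure from Lemma~\ref{Lhull}, so that $\int z^k\,d\mu=0$ for $1\le k\le d$. Put
\[I_k=\int|z|^k\,d\mu,\qquad r_k=I_{k+1}/I_k.\]
By the Cauchy--Schwarz inequality, $\delta\le r_1\le r_2\le\cdots$. For $k\le j\le n$ we thus have $I_j\ge r_k^{j-k}I_k$ and $I_n\le r_n^{n-j}I_j$. Consequently, for $\rho>0$,
\begin{equation}\label{E11}
\int_{|z|\le\rho}|z|^j\,d\mu\le\Bigl(\frac\rho{r_k}\Bigr)^{j-k}I_j,\qquad
\int_{|z|\ge\rho}|z|^j\,d\mu\le\Bigl(\frac{r_n}\rho\Bigr)^{n-j}I_j.
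\end{equation}
The next two statements are invariant under dilations of $K$ and under multiplication of $\mu$ by a positive constant.

\begin{lemma}\label{LX}
There are $\eps>0$, $R>1$ and an integer $B\ge2$, depending only on $M$, with the following property. If $k\ge1$, $Bk\le d$ and $r_k\ge R\delta$, then
\[\kappa\{t;\ r_k/R\le|t|\le Rr_{Bk}\}\ge\eps.\]
\end{lemma}

\begin{proof}
Set
\[\eps=\frac1{20M},\quad B=\lceil12\pi M\rceil+4,\quad\eta=\sin\frac1{8M},\quad s=\frac{\eta}{10^{B+1}},\quad R=\frac3{\eps s}.\]
Assume that $r_k=1$ and that the conclusion fails. Let $K'$ be the set of points $\gamma(t)\in K$ with $s\le|t|\le Rr_{Bk}$. By \eqref{E10}, each $z\in K\setminus K'$ satisfies $|z|\le2s$ or $|z|\ge r_{Bk}/(2s)$. So \eqref{E11} gives
\begin{equation}\label{E12}
\int_{K\setminus K'}|z|^j\,d\mu\le2(2s)^kI_j,\qquad2k\le j\le(B-1)k.
\end{equation}
In particular $K'$ is nonempty, and it has one or two components.

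We join each component to the origin by the segment $[0,\gamma(s)]$ or $[\gamma(-s),0]$. This produces a unit-speed curve $\tilde\gamma$, oriented like $\gamma$, with $\tilde\gamma(0)=0$. For each component that is present,
\[\bigl|\gamma(\pm s)\mp se^{i\theta(\pm s)}\bigr|\le\delta+\frac2R+\eps s\le2\eps s.\]
Hence the new segment makes an angle of at most $4\eps$ with $\gamma'(\pm s)$. If both components are present, the chord-arc condition gives
\[\frac{2s}M\le|\gamma(s)-\gamma(-s)|\le s\ang\bigl(\gamma(s),\gamma(-s)\bigr)+4\eps s,\]
so $\tilde\gamma$ turns by at most $\pi-2/M+4\eps$ at the origin. In either case
\[\T(\tilde\gamma)\le\pi-\frac2M+13\eps\le\pi-\frac1M.\]

Let $g(t)=\sgn(t)\tilde\gamma(t)^{2k}\tilde\gamma'(t)$. By \eqref{E7}, $\VA(g)\le\pi+4\pi k+\pi\le6\pi k$. Let $Q$ be given by Lemma~\ref{Lpos} with $\beta=1/M$ and $m=(B-4)k$. Write
\[P(z)=\int_0^zu^{2k}Q(u)\,du=\sum_jc_jz^j,\qquad P^*(z)=\sum_j|c_j||z|^j.\]
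Only exponents with $2k<j\le(B-1)k$ occur.

For $z\in K'$, let $E$ be the part of $\tilde\gamma$ from $0$ to $z$. The choice of $Q$ gives
\[\Real P(z)\ge\eta\int_E|P'(u)|\,|du|\ge\eta\|P\|_E.\]
By Lemma~\ref{LBW}, $|P|\le10^{Bk}\|P\|_E$ on the circle of radius $2|z|$ about $0$. Cauchy's estimates then give $P^*(z)\le10^{Bk}\|P\|_E$. Therefore $\Real P\ge(10s)^kP^*$ on $K'$. Using $|P|\le P^*$ and \eqref{E12}, we arrive at the contradiction
\[0=\Real\int P\,d\mu\ge\bigl((10s)^k-4(2s)^k\bigr)\int P^*\,d\mu>0.\qedhere\]
\end{proof}

For the second lemma we need a theorem of MacManus \cite{Ma}. It states that an $M$-bi-Lipschitz map from a subset of $\R$ into $\C$ extends to an $L$-bi-Lipschitz homeomorphism of $\C$, where $L\ge1$ depends only on $M$.

\begin{lemma}\label{LY}
There is $C_1>0$, depending only on $M$, with the following property. If $1\le k<n\le d$ and $r_n<2r_k$, then
\[n\le ke^{C_1(1+T)},\qquad\text{where }T=\kappa\{t;\ r_k/8<|t|<r_k/4\}.\]
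\end{lemma}

\begin{proof}
We may assume that $n\ge k+4$ and $r_k=I_k=1$. Then $\delta\le1$, $I_{k+1}=1$ and $I_n\le2^{n-k}$. By \eqref{E11}, the sets $\{|z|\le\frac12\}$ and $\{|z|\ge4\}$ contribute at most $\frac12$ and $\frac14$ to $I_{k+1}$. Hence
\begin{equation}\label{E13}
\mu\{\tfrac12\le|z|\le4\}\ge4^{-k-2}.
\end{equation}
Let $\Phi$ be an $L$-bi-Lipschitz extension of $\gamma$ to $\C$, and let $\Lambda=[a,b]\cap[-8M,8M]$. By \eqref{E10}, $\gamma(\Lambda)$ contains $K\cap\{|z|\le4\}$. For $0<\rho\le1$ put
\[U_\rho=\Phi\bigl(\{x\in\C;\ \dist(x,\Lambda)\le\rho\}\bigr).\]

\emph{Step 1.} We claim that every $f$ holomorphic near $U_\rho$ satisfies
\begin{equation}\label{E14}
\Bigl|\int_{|z|\le4}z^kf\,d\mu\Bigr|\le\frac C\rho\exp\bigl(-(n-k)e^{-C/\rho}\bigr)\|f\|_{U_\rho}.
\end{equation}
Consider the Cauchy transform
\[G(\zeta)=\int_{|z|\le4}\frac{z^k\,d\mu(z)}{\zeta-z}.\]
The moment $\int_{|z|\le4}z^{k+j}\,d\mu$ has modulus at most $4^j$ for all $j\ge0$. For $j\le n-k$ it equals $-\int_{|z|>4}z^{k+j}\,d\mu$, so its modulus is at most $4^{k+j-n}I_n\le4^j2^{k-n}$. Expanding $G$ at infinity, we get $|G(\zeta)|\le2^{k-n}$ for $|\zeta|\ge8$.

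Let $\zeta_0=\Phi(x)\in\partial U_\rho$, and take the ray from $x$ pointing away from the nearest point of $\Lambda$. Its image under $\Phi$ stays at distance at least $\rho/L$ from $\gamma(\Lambda)$, and it reaches $\{|\zeta|\ge9\}$ within length $C$. Put $r=\rho/(8L)$. On this image choose points $\zeta_0,\ldots,\zeta_l$ with $|\zeta_i-\zeta_{i+1}|\le r$, $|\zeta_l|\ge9$ and $l\le C/\rho$.

The function $4rG$ is holomorphic and bounded by $1$ on each disk $D(\zeta_i,4r)$. Let $b_i$ be the supremum of its modulus on $D(\zeta_i,r)$. Hadamard's three-circles theorem, with centre $\zeta_{i+1}$ and radii $r,2r,4r$, gives $b_i\le b_{i+1}^{1/2}$. Since $b_l\le2^{k-n}$, we obtain
\[4r|G(\zeta_0)|\le2^{-(n-k)2^{-l}}.\]
The Jordan curve $\partial U_\rho$ has length at most $C$, and the integral in \eqref{E14} equals $\frac1{2\pi i}\int_{\partial U_\rho}fG\,d\zeta$. This proves the claim.

Put $\delta_0=1/(64ML^2)$. If $\delta\ge\delta_0$, we apply \eqref{E14} with $\rho=\delta_0/(2L)$ and $f=z^{-k}$. Then $\|f\|_{U_\rho}\le(2/\delta_0)^k$, and comparison with \eqref{E13} gives $n\le Ck$. From now on we assume $\delta<\delta_0$.

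\emph{Step 2.} We construct a rational function which, on $K$, is concentrated on a nearly straight subarc. By \eqref{E10}, $|\gamma(t)|\ge\frac12$ implies $|t|\ge\frac14$. After reversing the orientation if necessary, \eqref{E13} gives
\begin{equation}\label{E15}
\mu\{\gamma(t);\ t\ge\tfrac14,\ |\gamma(t)|\le4\}\ge4^{-k-3}.
\end{equation}
In particular $b\ge\frac14$. Let $\eps_1=1/(1280M)$, and divide $(\frac18,\frac14)$ into $\lceil(1+T)/\eps_1\rceil$ equal open intervals. One of them has $\kappa$-measure at most $\eps_1$. Write its closed middle half as
\[J=[t_0-20Mh,\,t_0+20Mh].\]
Then $640M\le1/h\le C(1+T)$.

We use the coordinate $\xi=e^{-i\theta(t_0)}(z-\gamma(t_0))/h$. The chord-arc condition gives $|\xi|\ge20$ on $K\setminus\gamma(J)$. Along $\gamma(J)$, both $\xi$ and $d\xi/dt$ make an angle of at most $\eps_1$ with the real line. Hence $|\xi\pm i|\ge\frac12$ on all of $K$. Along $\gamma(J)$ we also have $|1+\xi^2|\ge|\xi|$ and $|\arg(1+\xi^2)|\le2\eps_1$. So the variation of $\arg(1+\xi^2)$ there is
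\[\int_{\gamma(J)}\Bigl|\Imag\frac{2\xi\,d\xi}{1+\xi^2}\Bigr|\le2\cdot4\eps_1\cdot40M=\frac14.\]
Since $|\gamma|\ge1/(16M)$ on $J$, the variation of $\arg\gamma$ on $J$ is at most $2M$.

Let $N\ge4Mk$ be an integer, to be fixed below. On $J$, the function $g=\gamma^{k-1}\gamma'(1+\xi^2)^{-N}$ satisfies $\VA(g)\le2Mk+N/4\le N-1$. Lemma~\ref{Lpos} with $\beta=2$ gives a polynomial $Q\not\equiv0$ of degree less than $N$ such that $H=Q/(1+\xi^2)^N$ satisfies
\begin{equation}\label{E16}
\Real\bigl(\gamma^{k-1}H(\gamma)\gamma'\bigr)\ge\sin(\tfrac14)\,\bigl|\gamma^{k-1}H(\gamma)\bigr|\quad\text{on }J.
\end{equation}
Normalize $Q$ by
\[\int_{t_0-h}^{t_0+h}|Q(\gamma(t))|\,dt=h.\]
Consider the primitive of $Q$ with respect to $\xi$ that vanishes at $\xi=0$. It is bounded by $1$ on $\gamma([t_0-h,t_0+h])$, whose diameter in the coordinate $\xi$ is at least $1$. By Lemma~\ref{LBW}, it is bounded everywhere by $(2+4|\xi|)^N$. Cauchy's estimate then gives $|Q|\le(6+4|\xi|)^N$. Thus
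\begin{equation}\label{E17}
|H|\le4^{-N}\ \text{ if }|\xi|\ge20,\qquad|H|\le C^N\ \text{ if }\dist(\xi,\{i,-i\})\ge\tfrac14.
\end{equation}

\emph{Step 3.} We test $\mu$ against a primitive of $z^{k-1}H$. Let
\[W=\Phi\bigl(\{x;\ \dist(x,\Lambda)<h/(4L)\}\cup D(0,2L\delta_0)\bigr).\]
The set in parentheses is star-shaped about $0$. So $W$ is simply connected, and any two of its points are joined in $W$ by a path of length at most $C$.

The set $\Phi(D(0,2L\delta_0))$ contains $D(0,\delta_0)$ and lies within $1/(32M)$ of $\gamma(0)$. Since $|\gamma(t_0)-\gamma(0)|\ge1/(8M)$, we have $|\xi|\ge20$ on this set. The rest of $W$ lies within $h/4$ of $K$. Hence $|\xi\pm i|\ge\frac14$ on $W$, and
\[F(z)=\int_0^zu^{k-1}H(u)\,du\]
is holomorphic on $W$. By \eqref{E17} and $k\le N$, we have $|F|\le C^N$ on $W$. The function $f=F/z^k$ is holomorphic on $W$ as well. The maximum principle on $D(0,\delta_0)$ gives $|f|\le C^N$ on $W$.

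To estimate $F$ at $z=\gamma(t)$, $t\in\Lambda$, we integrate along $[0,\gamma(0)]$ and then along $K$. By \eqref{E10}, this path has length at most $3M|z|$. By \eqref{E17}, its part outside $\gamma(J)$ contributes at most $(3M|z|)^k4^{-N}$ in modulus. By \eqref{E16}, the contribution of its part in $\gamma(J)$ has nonnegative real part. If $t\ge\frac14$, this real part is at least $\sin(\frac14)(16M)^{-k}2^{-N}h$, by the normalization of $Q$. Using \eqref{E15} and $I_k=1$, we obtain
\[\Real\int_{|z|\le4}F\,d\mu\ge C^{-k}2^{-N}h-(3M)^k4^{-N}.\]

Choose $N=\lceil C_0k/h\rceil$, with $C_0=C_0(M)$ so large that $N\ge4Mk$ and the right-hand side is at least $4^{-N}$. Now \eqref{E14} with $\rho=h/(8L)$ gives
\[4^{-N}\le C^Nh^{-1}\exp\bigl(-(n-k)e^{-C/h}\bigr).\]
Hence $n-k\le CNe^{C/h}$. Since $1/h\le C(1+T)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $d=1$, then $K$ is a segment and the assertion is clear. If $d\ge2$ and $\T(K)\le\pi/2$, it follows from Theorem~\ref{T1} with $p=q=1$. It remains to show that $\log d\le C\,\T(K)$ whenever $\T(K)>\pi/2$ and $\cP_d(K)\ne K$. After a translation, we are in the setting of this section.

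Starting with $k_0=1$, define
\[\rho_i=r_{k_i},\qquad T_i=\kappa\{\rho_i/8<|t|<\rho_i/4\},\qquad k_{i+1}=Bk_i\bigl\lceil e^{C_1(1+T_i)}\bigr\rceil.\]
Let $l$ be the last index with $k_l\le d$. Lemma~\ref{LY} gives $\rho_{i+1}\ge2\rho_i$ for $i<l$. So the sets defining $T_0,\ldots,T_l$ are disjoint, and
\begin{equation}\label{E18}
d<k_{l+1}\le\bigl(2Be^{C_1}\bigr)^{l+1}e^{C_1\T(K)}.
\end{equation}

If $\log_2R\le i<l$, then $\rho_i\ge2^i\delta\ge R\delta$ and $Bk_i\le k_{i+1}\le d$. Lemma~\ref{LX} therefore gives
\[\kappa\{\rho_i/R\le|t|\le R\rho_{i+1}\}\ge\eps.\]
Since the $\rho_i$ at least double, each $t$ lies in at most $2+2\log_2R$ of these sets. Hence $l\le C(1+\T(K))$. By \eqref{E18}, $\log d\le C(1+\T(K))\le2C\,\T(K)$, as required.
\end{proof}

\section{Sharpness of the hypotheses}

We begin with the necessity of the chord-arc condition.

\begin{lemma}\label{Lnec}
A $d$-polynomially convex Jordan arc $K$ of finite total curvature is $M$-chord-arc with $M=18\cdot6^d(1+\T(K))$.
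\end{lemma}

\begin{proof}
Let $K'$ be a subarc, and let $\Sigma$ be its chord, of length $\lambda$. Let $z_0\in K'$ have maximal distance $\Delta$ from $\Sigma$. We first show that $\Delta\le4\cdot6^d\lambda$.

Assume $\Delta>0$. The component of $K'\setminus\Sigma$ containing $z_0$ forms a Jordan curve together with a subsegment of $\Sigma$. Inside this curve choose $w\notin K$ with $\dist(w,\Sigma)>\Delta/2$. Let $P$ be as in Lemma~\ref{Lhull}(ii). The ray $(-\infty,0]$ lifts under $P$ to a path from $w$ to infinity. This path avoids $K$, so it meets $\Sigma$ at a point $x$, where $P(x)<0$.

The part of the path from $w$ to $x$ has diameter at least $\Delta/2$, and $|P|\le|P(x)|$ on it. Lemma~\ref{LBW} gives $|P|\le6^d|P(x)|$ on $D(x,\Delta/2)$. By the Schwarz lemma,
\[|P(z)-P(x)|\le4\cdot6^d|P(x)|\,|z-x|/\Delta\]
on that disk. Hence $\Real P<0$ on $D(x,\Delta/(4\cdot6^d))$. The endpoints of $\Sigma$ lie outside this smaller disk, so $\Delta\le4\cdot6^d\lambda$.

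It follows that $K'$ has diameter at most $9\cdot6^d\lambda$. We can split $K'$ into at most $1+\T(K)$ subarcs, in the interior of each of which $\theta$ oscillates by at most $1$. Each of them has length at most twice its diameter, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By Theorem~\ref{T2} and Lemma~\ref{Lnec}, $K$ is finitely polynomially convex exactly when it is $M$-chord-arc for some $M$. At a cusp we have $|\gamma(t+h)-\gamma(t-h)|=o(h)$, so no such $M$ exists. If there are no cusps, every parameter has a neighbourhood on which $\theta$ oscillates by less than $\pi$. The chord-arc condition then holds locally. By compactness and the injectivity of $\gamma$, it holds globally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Let $\beta=\pi-\tau_+$, so that $0<\beta<\pi/(d-1)$, and let $w=e^{i\beta/2}$. The polygonal Jordan arc $K_R$ with successive vertices
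\[Re^{i\beta},\quad0,\quad R,\quad R+R^2e^{-i\tau_-}\]
avoids $w$ and has $\T_\pm(K_R)=\tau_\pm$. Suppose that $w\notin\cP_d(K_R)$ for all $R$, and let $P_R$ be given by Lemma~\ref{Lhull}(ii). After multiplication by positive constants, the $P_R$ converge along some sequence $R\to\infty$ to a polynomial $P\not\equiv0$. We have $P(w)=0$, and $\Real P\ge0$ on the boundary of the sector $0<\arg z<\beta$.

If $\deg P\le d-1<\pi/\beta$, the Phragm\'en--Lindel\"of principle for $e^{-P}$ gives $\Real P\ge0$ in the sector. Since $P(w)=0$, this forces $P\equiv0$. So $P$ has degree $d$, with leading coefficient $c\ne0$.

On the last edge of $K_R$ we have $|z|\ge R\sin\tau_-$, and hence $P_R(z)=cz^d(1+o(1))$ uniformly. Along this edge, $\arg P_R$ therefore changes by $-d\tau_-+o(1)$. Since $d\tau_->\pi$, this contradicts $\Real P_R>0$.

(ii) For $\eps>0$ consider the spiral
\[K=\{e^{(1+i\eps)u};\ 0\le u\le\tau/\eps\}.\]
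It has $\T(K)=\tau$. The length of a subarc is $\sqrt{1+\eps^2}$ times the difference of the moduli of its endpoints. So $K$ is $M$-chord-arc for small $\eps$.

Suppose that $0\notin\cP_d(K)$, and take $P$ from Lemma~\ref{Lhull}(ii). Fix $A>0$. For each nonzero root $\zeta$ of $P$, remove from $[0,\tau/\eps]$ the points $u$ with $\bigl|u-\log|\zeta|\bigr|<A$. The removed set has length at most $2Ad$. What remains is a union of intervals $J_1,\ldots,J_d$, some possibly empty, where $u\in J_k$ means that exactly $k$ roots, counted with multiplicity, have modulus less than $e^u$.

For $u\in J_k$, we write $P(z)$ as a constant times $z^k$ times fewer than $d$ factors of the form $1-\zeta/z$ or $1-z/\zeta$. Each factor is within $e^{-A}$ of $1$, so its argument has modulus at most $\frac\pi2e^{-A}$. Since $\Real P>0$ on $K$, we get $k\eps|J_k|\le\pi(1+de^{-A})$. Summing over $k$ gives
\[\tau\le\pi(1+de^{-A})\sum_{k=1}^d\frac1k+2Ad\eps.\]
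This fails if we first take $A$ large and then $\eps$ small. For such $\eps$ we have $0\in\cP_d(K)\setminus K$.
\end{proof}

\section{Convex arcs}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\Omega$ be the domain bounded by $K\cup[A,B]$. On the side of the line $AB$ containing $\Omega$, the points with $\angle AzB\ge\pi/d$ form a circular segment. Its closure $\Sigma$ is convex, so the hypothesis gives $\overline\Omega\subset\Sigma$.

Suppose that $0\in\cP_d(K)\setminus K$, and let $\mu$ be as in Lemma~\ref{Lhull}. Its support has at least three points, so it is not contained in the line $AB$. Hence its barycenter $0$ lies in $\Omega$, and
\[\angle A0B=\pi/d+2\eps\quad\text{for some }0<\eps<\pi/2.\]
After a rotation we can parametrize $K$ as $\gamma(t)=r(t)e^{it}$, $0\le t\le\beta$, where $\beta=2\pi-\pi/d-2\eps$.

We claim that there are $s_1,\ldots,s_{d-1}\in[0,\beta]$ and $c$ with $|c|=1$ such that $P(z)=cz\prod_j(\gamma(s_j)-z)$ satisfies
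\begin{equation}\label{E19}
\Imag P(\gamma(t))\ge|P(\gamma(t))|\,\sin\min\{\eps,|t-s_1|,\ldots,|t-s_{d-1}|\}
\end{equation}
for all $t$. Since $\int P\,d\mu=0$, the claim confines the support of $\mu$ to the $d-1$ points $\gamma(s_j)$. This contradicts Lemma~\ref{Lhull}, so the claim implies the theorem.

Assume first that $\gamma$ is $\cC^1$. Let $\Theta(s,t)$ be a continuous argument on $[0,\beta]^2$ of the quotient $(\gamma(t)-\gamma(s))/(t-s)$, extended by $\gamma'$ on the diagonal. By convexity, $\Theta$ is nondecreasing in $t$. For $0<s<\beta$,
\[\Theta(s,\beta)-\Theta(s,0)=\pi-\angle A\gamma(s)B\le\pi-\frac\pi d,\]
and the bound extends to $s=0,\beta$ by continuity. For $\mathbf s\in[0,\beta]^{d-1}$ put
\[\Psi_{\mathbf s}(t)=\eps+t+\sum_{j=1}^{d-1}\bigl(\Theta(s_j,t)-\Theta(s_j,0)\bigr).\]
Then $\Psi_{\mathbf s}(t)-t$ is nondecreasing, $\Psi_{\mathbf s}(0)=\eps$, and $\Psi_{\mathbf s}(\beta)\le d\pi-\eps$.

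Let $s_j'$ be the solution of $\Psi_{\mathbf s}(t)=j\pi$, or $\beta$ if there is none. The map $\mathbf s\mapsto\mathbf s'$ is continuous, so by Brouwer's theorem it has a fixed point $\mathbf s$. For a suitable $c$,
\[P(\gamma(t))=|P(\gamma(t))|\,e^{i\Psi_{\mathbf s}(t)}\prod_j\sgn(s_j-t).\]
Since $s_j<t$ exactly when $j\pi<\Psi_{\mathbf s}(t)$, we get $\Imag P(\gamma(t))=|P(\gamma(t))|\,|\sin\Psi_{\mathbf s}(t)|$. Moreover, $|\Psi_{\mathbf s}(t)-j\pi|\ge|t-s_j|$ for $1\le j\le d-1$. Thus $\dist(\Psi_{\mathbf s}(t),\pi\Z)$ is at least the minimum in \eqref{E19}, which proves the claim in this case.

In general, inscribe finer and finer polygons in $K$ and round their corners. This gives $\cC^1$ convex arcs in $\Sigma$ with endpoints $A,B$. Their domains eventually contain $0$, and their polar parametrizations converge to $\gamma$. Each of them satisfies \eqref{E19} with the same $\eps$. Passing to a subsequence along which $\mathbf s$ and $c$ converge, we obtain \eqref{E19} for $K$.
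\end{proof}

\end{document}
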